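\documentclass[11pt]{amsart}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Diag}{{\rm diag}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}

\begin{document}

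\title{Finite groups acting on smooth hypersurfaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which representations of a finite group preserve a smooth form of a given degree $d\ge3$, with no restriction on the group or the dimension. We give a finite system of linear inequalities which is necessary, and which is sufficient once three copies of the regular representation are added. We show that the exact answer is always described by finitely many linear inequalities and congruences, and we make it explicit when the multiplicities are roughly proportional to those of the regular representation. For cubics in a prime number of variables, we show that every irreducible group of automorphisms lies in one of at most four explicit groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

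This paper concerns finite groups acting on smooth complex hypersurfaces $X\subset\P^{n+1}$ of degree $d\ge3$. For $n\ge2$ and $(n,d)\ne(2,4)$, the group $\Aut(X)$ is finite and consists of projective transformations \cite{MM63}. The classification problem therefore amounts to deciding which finite linear groups preserve a smooth form of degree $d$.

So far this has been decided one pair $(n,d)$ at a time. The known cases include cubic surfaces (see \cite{Do12}), cubic threefolds \cite{WY20}, cubic fourfolds \cite{LZ22,YYZ24,FWZ26}, cubic fivefolds \cite{YYZ24}, and quartic and quintic threefolds \cite{Zhu26,OY19}. In arbitrary dimension, the largest order of $\Aut(X)$ is known \cite{YYZ25,EL25}. For abelian groups there is the combinatorial criterion of Kreuzer--Skarke and Iano-Fletcher \cite{KS92,IF00}; see also \cite{GL13,Zh22,GLM23}. For a non-abelian group, the method of Yang--Yu--Zhu \cite{YYZ24} tests the abelian subgroups and then computes the invariant forms of each surviving representation. Our aim is a criterion that applies to all groups and all dimensions at once.

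Let $G$ be a finite group with a central subgroup $Z$, identified with the group of $d$-th roots of unity. We consider the representations $V$ on which each $z\in Z$ acts as the scalar $z$, and we call $V$ \emph{admissible} if it carries a smooth $G$-invariant form of degree $d$. Every finite group of projective automorphisms of a smooth hypersurface of degree $d$ arises as $G/Z$ in this way, whether or not it lifts to a linear group. Let $V_1,\dots,V_t$ be the irreducible representations of this kind, and write
$$V=\bigoplus_i V_i^{\oplus m_i},\qquad R=\bigoplus_i V_i^{\oplus\nu_i},\qquad \nu_i=\dim V_i.$$
If $G=\Gamma\times Z$, then $R$ is the regular representation of $\Gamma$.

Let $\cO_1$ be the space of functions $f$ on $G$ with $f(zg)=zf(g)$, on which $G$ acts by left translation. For a subspace $U\subset\cO_1$, let $U^{d-1}$ be the span of the pointwise products of $d-1$ elements of $U$. The \emph{product inequalities} are
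\begin{equation}\tag{P}\label{P}
\dim\Hom_G(V^*,U)\le\dim\Hom_G(V,U^{d-1})\quad\text{for all invariant subspaces }U\subset\cO_1.
\end{equation}
They form a finite system of linear inequalities in $m_1,\dots,m_t$, which depends only on $(G,Z)$. For abelian $G$ they are equivalent to the Kreuzer--Skarke criterion.

\begin{theorem}\label{thm:main}
For every $d\ge3$ and every $G$ as above, the following hold.
\begin{enumerate}
\item If $V$ is admissible, then $V$ satisfies \eqref{P}.
\item If $V$ satisfies \eqref{P}, then $V\oplus R^{\oplus3}$ is admissible.
\item The multiplicity vectors $(m_1,\dots,m_t)$ of the admissible representations form a subset of $\N^t$ defined by a Boolean combination of finitely many linear inequalities and congruences.
\end{enumerate}
\end{theorem}

For a linear character $\lambda$ of a subgroup $H$, let $V_\lambda$ be the corresponding eigenspace. Among the product inequalities are the \emph{eigenspace inequalities}
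\begin{equation}\tag{E}\label{E}
\dim V_\lambda\le\dim V_{\lambda^{1-d}}\quad\text{for all }Z\subset H\subset G\text{ and all }\lambda\colon H\to\C^*\text{ with }\lambda|_Z={\rm id}.
\end{equation}
These can be read off from the character of $V$. In an explicit range they give the exact answer.

\begin{theorem}\label{thm:balanced}
Suppose that
$$\max_i\frac{m_i}{\nu_i}-3\ \le\ \frac d2\Big(\min_i\frac{m_i}{\nu_i}-3\Big).$$
Then $V$ is admissible if and only if it satisfies \eqref{E}. In particular, an arbitrary $V$ becomes admissible after adding sufficiently many copies of $R$ if and only if it satisfies \eqref{E}.
\end{theorem}

For cubics the factor $d/2$ cannot be increased (Example \ref{ex:sharp}). At the opposite extreme lie the irreducible representations. Here we treat cubics in a prime number of variables, a family which begins with threefolds and fivefolds.

\begin{theorem}\label{thm:prime}
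Let $N=n+2\ge5$ be prime, and let $\Gamma\subset\PGL(N,\C)$ be an irreducible group preserving a smooth cubic $n$-fold. Then $\Gamma$ is conjugate to a subgroup of one of the following groups:
\begin{center}\rm
\renewcommand\arraystretch{1.25}
\begin{tabular}{clll}
\hline
No.&group&action&condition\\
\hline
1&$C_3^{N-1}\rtimes S_N$&on the Fermat cubic&none\\
2&$C_{(2^N+1)/3}\rtimes C_N$&on the Klein cubic&none\\
3&${\rm P\Sigma L}(2,2N+1)$&Weil representation&$N\equiv1\bmod4$, $2N+1$ a prime power\\
4&$\PSL(2,N)$&Steinberg representation&$N\equiv1\bmod4$\\
\hline
\end{tabular}
\end{center}
Conversely, groups $1$, $2$ and $3$ preserve smooth cubics, and so does group $4$ if $N\equiv5\bmod8$.
\end{theorem}

For $N\equiv3\bmod4$, only the first two groups remain. When $N=7$, they are Nos.\ 1 and 20 in the list of \cite{YYZ24}.

These results leave three things open. Theorems \ref{thm:main} and \ref{thm:balanced} concern actions, and do not determine the least dimension in which a given abstract group acts. The proof of Theorem \ref{thm:main}(3) is not effective. Finally, we do not know whether group $4$ occurs when $N\equiv1\bmod8$.

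We now outline the proofs. To a vector $v\in V$ we attach the space $U\subset\cO_1$ of its matrix coefficients. The differential at $v$ of an invariant form has its matrix coefficients in $U^{d-1}$, and this gives \eqref{P}. In the converse direction, a dimension count meets two difficulties. The spaces $U$ move in families when $G$ is non-abelian, and not every covector with coefficients in $U^{d-1}$ is the differential of an invariant form. We bound these two losses by $\kappa$ and $2\kappa$, where $\kappa=\dim U^{d-1}-\dim U$. Each copy of $R$ improves the count by exactly $\kappa$. The main tool is the linear analogue of Kneser's addition theorem, in the form proved by Mirandola--Z\'emor \cite{MiZ15} after Hou--Leung--Xiang \cite{HLX02}. Theorem \ref{thm:main}(3) uses the theory of non-commutative rank. Theorem \ref{thm:prime} combines \eqref{E} with the list of characters of prime degree of simple groups, so it depends on the classification of finite simple groups. No proof uses computer calculations.

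\section{Notation}

(2.1) We keep the notation of the introduction and put $e=d-1$. A form $F$ on $V$ is \emph{smooth} if its differential $dF_v\in V^*$ is nonzero for every $v\ne0$. We write $L(V)$ for the space of $G$-invariant forms of degree $d$ on $V$. For $F\in L(V)$ we have $g\cdot dF_v=dF_{gv}$.

\medskip

(2.2) Let $\cO_j$ be the space of functions $f\colon G\to\C$ with $f(zg)=z^jf(g)$ for $z\in Z$. The group $G$ acts by $(hf)(g)=f(h^{-1}g)$. Then $\cO_1\cong R^*$ and $\cO_e=\cO_{-1}\cong R$. For spaces $S,T$ of functions, $ST$ is the span of the pointwise products.

\medskip

(2.3) We write $C_k$, $S_k$ and $A_k$ for the cyclic, symmetric and alternating groups. The group ${\rm P\Sigma L}(2,q)$ is the extension of $\PSL(2,q)$ by the automorphisms of $\F_q$. For odd $q$, the quadratic character of $\F_q^*$ is denoted by $\eta$. A \emph{$2$-element} is an element whose order is a power of $2$.

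\section{Coefficient spaces and their powers}

In this section we prove that the product inequalities are necessary. We then establish the two estimates used for the converse, Lemmas \ref{lem:dim} and \ref{lem:rank}.

\begin{definition}
The \emph{coefficient space} of $v\in V$ is the invariant subspace
$$U_v=\{g\mapsto\phi(gv)\mid\phi\in V^*\}\subset\cO_1.$$
For an invariant subspace $U\subset\cO_1$, put
$$V[U]=\{v\in V\mid U_v\subset U\},\qquad\kappa(U)=\dim U^e-\dim U.$$
The coefficient spaces of elements of $V^*$ lie in $\cO_e$, and we define $V^*[U^e]$ in the same way.
\end{definition}

The space $U_v$ is dual to the span of the orbit $Gv$. Its power $U_v^e$ consists of the functions $g\mapsto P(gv)$, where $P$ is a form of degree $e$. Frobenius reciprocity identifies $V[U]$ with $\Hom_G(V^*,U)$, and $V^*[U^e]$ with $\Hom_G(V,U^e)$. Thus \eqref{P} says that $\dim V[U]\le\dim V^*[U^e]$. If $U\cong\bigoplus(V_i^*)^{\oplus r_i}$ and $U^e\cong\bigoplus V_i^{\oplus s_i}$, then
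\begin{equation}\label{eq:dims}
\begin{aligned}
\dim V[U]&=\sum m_ir_i,&\qquad\dim V^*[U^e]&=\sum m_is_i,\\
\dim U&=\sum\nu_ir_i,&\dim U^e&=\sum\nu_is_i.
\end{aligned}
\end{equation}
Since $r_i,s_i\le\nu_i$, only finitely many distinct inequalities occur.

\begin{proposition}\label{prop:nec}
If $F\in L(V)$ and $v\in V[U]$, then $dF_v\in V^*[U^e]$. Consequently every admissible representation satisfies \eqref{P}.
\end{proposition}

\begin{proof}
The coordinates of $g\cdot dF_v=dF_{gv}$ are forms of degree $e$ in the coordinates of $gv$. As functions of $g$, they therefore lie in $U^e$. If $F$ is smooth, then $v\mapsto dF_v$ is a homogeneous polynomial map $V[U]\to V^*[U^e]$ which vanishes only at $0$. This forces $\dim V[U]\le\dim V^*[U^e]$.
\end{proof}

\begin{example}\label{ex:induced}
For $H$ and $\lambda$ as in \eqref{E}, let $I_\lambda$ be the space of functions with $f(gh)=\lambda(h)f(g)$ for all $h\in H$. Then
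$$I_\lambda^e=I_{\lambda^e},\qquad\kappa(I_\lambda)=0,\qquad V[I_\lambda]=V_\lambda,\qquad V^*[I_{\lambda^e}]=(V^*)_{\lambda^e}.$$
The last space is dual to $V_{\lambda^{-e}}$. Hence \eqref{P} implies \eqref{E}, and $R$ satisfies \eqref{E} with equality.
\end{example}

\begin{theorem}[{\cite[Theorem 3.3]{MiZ15}}]\label{thm:kneser}
Let $S,T$ be nonzero subspaces of the algebra $\C^k$ with coordinatewise multiplication. Then
$$\dim ST\ge\dim S+\dim T-\dim\{a\in\C^k\mid aST\subset ST\}.$$
\end{theorem}

Let $U\subset\cO_1$ be a nonzero invariant subspace. The functions $a\in\cO_0$ with $aU^e\subset U^e$ form a unital subalgebra which is stable under left translation. This is therefore the algebra of functions on $G/H$, for a unique subgroup $H\supset Z$. Let $W$ be the space of restrictions to $H$ of the elements of $U$, and put
$$k=[G:H],\qquad w=\dim W.$$
Let $\widetilde U\subset\cO_1$ be the space of functions all of whose left translates restrict to elements of $W$. It is invariant, contains $U$, and has dimension $kw$.

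\begin{lemma}\label{lem:structure}
We have $\dim U^e\ge k(e(w-1)+1)$. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $U\subset I_\lambda$ and $U^e=I_{\lambda^e}$ for a linear character $\lambda$ of $H$ with $\lambda|_Z={\rm id}$;
\item[(ii)] $\dim U^e\ge\frac d2\dim U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $U^e$ is stable under multiplication by the indicator functions of the cosets of $H$. So it is the direct sum of its restrictions to the cosets, and $\dim U^e=k\dim W^e$.

A function on $H/Z$ which multiplies $W^j$ into itself, for some $j\le e$, also multiplies $W^e$ into itself. Its extension by zero then multiplies $U^e$ into itself, so it is constant on $H$. Restrict all functions to a set of representatives of $H/Z$. Theorem \ref{thm:kneser} gives $\dim W^j\ge\dim W^{j-1}+w-1$ for $2\le j\le e$, and the first assertion follows.

If $w=1$, then $W$ is a line stable under left translation by $H$, so it is spanned by a linear character $\lambda$. Thus $U\subset I_\lambda$, and $U^e=I_{\lambda^e}$ because $\dim U^e\ge k$. If $w\ge2$, then $e(w-1)+1\ge dw/2$, and (ii) follows from $\dim U\le kw$.
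\end{proof}

The invariant subspaces of $\cO_1$ are parametrized by a finite disjoint union of products of Grassmannians. Divide the nonzero ones into finitely many constructible sets, called \emph{strata}, by fixing $H$, $w$, and the isomorphism classes of $U$ and $U^e$. The number $\kappa(U)$ is constant on each stratum.

\begin{lemma}\label{lem:dim}
The stratum containing $U$ has dimension at most $\kappa(U)$.
\end{lemma}

\begin{proof}
The space $W$ is a subrepresentation of the regular representation of $H$. Suppose its irreducible constituents have dimensions $b_j$ and multiplicities $a_j$. Then it moves in a variety of dimension $\sum a_j(b_j-a_j)\le w-1$.

Now fix $W$, and hence $\widetilde U$. Let $\tilde r_i\le\nu_i$ be the multiplicities of $\widetilde U$. Then $U\subset\widetilde U$ moves in a variety of dimension
$$\sum r_i(\tilde r_i-r_i)\le\sum\nu_i(\tilde r_i-r_i)=kw-\dim U.$$
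By Lemma \ref{lem:structure}, we have $kw+w-1\le k(2w-1)\le\dim U^e$. So the total is at most $\kappa(U)$.
\end{proof}

For $v\in V$, put $E_v=\{dF_v\mid F\in L(V)\}$. Being singular at $v$ imposes $\dim E_v$ linear conditions on $L(V)$.

\begin{lemma}\label{lem:rank}
Let $v\ne0$, let $U=U_v$, and let $C$ be the span of $Gv$. Then
\begin{enumerate}
\item $E_v$ contains every element of $V^*[U^e]$ which vanishes on $C$;
\item $E_v$ has codimension at most $2\kappa(U)$ in $V^*[U^e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any form $P$ of degree $d$, the form $F=\sum_gP\circ g$ is invariant, and
\begin{equation}\label{eq:average}
dF_v=\sum_{g\in G}g^{-1}\cdot dP_{gv}.
\end{equation}

(1) Let $\theta\in V^*[U^e]\cap C^\perp$. The coordinates of $g\mapsto g\theta$ lie in $U^e$. So there is a homogeneous polynomial map $\Phi\colon V\to C^\perp$ of degree $e$ with $\Phi(gv)=g\theta$ for all $g$. The form $P(x)=\Phi(x)(x)$ satisfies $dP_c=\Phi(c)$ for $c\in C$. Now \eqref{eq:average} gives $dF_v=|G|\theta$.

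(2) Put $\kappa=\kappa(U)$. By (1), the codimension is at most $\dim C=\dim U$. So we may assume $\dim U>2\kappa$. This excludes case (ii) of Lemma \ref{lem:structure}. Hence
$$v\in V_\lambda,\qquad V^*[U^e]=(V^*)_{\lambda^e},\qquad k=\dim U+\kappa>3\kappa.$$
Let $v_1=v,v_2,\dots,v_k$ be the translates of $v$ by representatives of $G/H$. They span $C$, which has dimension $k-\kappa$.

We claim that there are three disjoint sets of indices, each of which is the complement of a basis of $C$. Such complements are the bases of the dual matroid of $v_1,\dots,v_k$, which has rank $\kappa$. Let $\rho$ be its rank function. By Edmonds' theorem \cite{Ed65}, three disjoint bases exist provided that
$$3(\kappa-\rho(J))\le k-|J|\quad\text{for every set of indices }J.$$
The group $G$ acts transitively on this matroid. The translates of a basis therefore meet $J$ in $\kappa|J|/k$ elements on average, so $\rho(J)\ge\kappa|J|/k$. Since $3\kappa<k$, the claim follows.

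Two of the three sets, say $J_1$ and $J_2$, do not contain the index $1$. For $a=1,2$, choose $\phi_a\in V^*$ with $\phi_a(v_1)=1$ and $\phi_a(v_j)=0$ for $j\notin J_a\cup\{1\}$. Let $\psi\in V^*$ vanish at $v_j$ for all $j\in J_1\cup J_2$, and put $P=\phi_1^{e-1}\phi_2\psi$. At each $v_j$ with $j\ne1$, at least two of $\phi_1,\phi_2,\psi$ vanish. As $e\ge2$, we get $dP_{v_j}=0$. At $v$ we have
$$dP_v=\psi+\psi(v)\big((e-1)\phi_1+\phi_2\big).$$
Evaluation at $v$ shows that the linear map $\psi\mapsto dP_v$ is injective. Its image thus has codimension at most $2\kappa$ in $V^*$. By \eqref{eq:average},
$$dF_v=\sum_{h\in H}\lambda(h)^e\,h^{-1}\cdot dP_v,$$
which is $|H|$ times the projection of $dP_v$ to $(V^*)_{\lambda^e}$. These projections fill a subspace of codimension at most $2\kappa$.
\end{proof}

\section{Actions on hypersurfaces of arbitrary dimension}

In this section we prove Theorems \ref{thm:main} and \ref{thm:balanced}. Part (1) of Theorem \ref{thm:main} is Proposition \ref{prop:nec}.

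\subsection{Existence of smooth invariant forms}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $V$ satisfies \eqref{P}, and put $Y=V\oplus R^{\oplus3}$. By \eqref{eq:dims},
$$\dim Y^*[U^e]\ge\dim Y[U]+3\kappa(U)$$
for all $U$. Fix a stratum $\Sigma$ and $U\in\Sigma$. By Lemma \ref{lem:dim}, the points $[v]\in\P(Y)$ with $U_v\in\Sigma$ form a constructible set of dimension at most $\kappa(U)+\dim Y[U]-1$. By Lemma \ref{lem:rank}, being singular at such a point imposes at least
$$\dim Y^*[U^e]-2\kappa(U)\ge\kappa(U)+\dim Y[U]$$
linear conditions on $L(Y)$. So the forms singular at one of these points lie in a proper closed subset of $L(Y)$. There are finitely many strata, and hence a general member of $L(Y)$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Necessity follows from Proposition \ref{prop:nec} and Example \ref{ex:induced}. Conversely, assume \eqref{E} and put $a=\min_i(m_i/\nu_i)-3$. The hypothesis forces $a\ge0$. So $V=Y\oplus R^{\oplus3}$, where the multiplicity of $V_i$ in $Y$ lies between $a\nu_i$ and $\frac d2a\nu_i$. By Example \ref{ex:induced}, $Y$ satisfies \eqref{E}.

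It suffices to show that $Y$ satisfies \eqref{P}. In case (i) of Lemma \ref{lem:structure},
$$\dim Y[U]\le\dim Y_\lambda\le\dim(Y^*)_{\lambda^e}=\dim Y^*[U^e].$$
In case (ii), \eqref{eq:dims} gives
$$\dim Y[U]\le\tfrac d2\,a\dim U\le a\dim U^e\le\dim Y^*[U^e].$$
For the last assertion, note that adding $R$ does not affect \eqref{E} and increases each $m_i/\nu_i$ by $1$.
\end{proof}

The range of Theorem \ref{thm:balanced} can also be recognized from traces.

\begin{corollary}
Let $\chi$ be the character of $V$, and let $s=\sum|\chi(g)|$, where $g$ runs over representatives of the nontrivial elements of $G/Z$. If
$$\dim V\ge3|G/Z|+\frac{d+2}{d-2}\,s,$$
then $V$ is admissible if and only if it satisfies \eqref{E}.
\end{corollary}

\begin{proof}
By the orthogonality relations, each $m_i/\nu_i$ lies between $(\dim V-s)/|G/Z|$ and $(\dim V+s)/|G/Z|$. The hypothesis of Theorem \ref{thm:balanced} follows.
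\end{proof}

\begin{example}\label{ex:sharp}
Let $d=3$ and $G=\SL(2,5)\times Z$. Let $A,A'$ be the two irreducible representations of dimension $2$, and let $B$ be the one of dimension $5$. Since $B$ is induced from a character of order $3$, it preserves a Fermat cubic and satisfies \eqref{E}.

We check \eqref{E} for $A\oplus A'\oplus B$. The non-cyclic subgroups of $\SL(2,5)$ are irreducible on $A$ and $A'$, so they impose no new condition. On subgroups of odd order, \eqref{E} holds because the character is rational. There remain the cyclic subgroups of orders $2,4,6,10$ and the characters $\lambda$ occurring in $A\oplus A'$. For these the inequalities read $4\le5$, $2\le2$, $2\le2$ and $1\le1$.

Thus $V=R^{\oplus a}\oplus(A\oplus A'\oplus B)^{\oplus2b}$ satisfies \eqref{E}, and its ratios $m_i/\nu_i$ range from $a$ to $a+b$. If $U\cong A^*$, then $U^2\cong S^2A^*$ is irreducible of dimension $3$, and \eqref{P} requires $2(a+b)\le3a$. So \eqref{E} is not sufficient in general. Letting $a$ grow, we also see that the factor $3/2$ in Theorem \ref{thm:balanced} is optimal.
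\end{example}

\subsection{Finiteness}

A subset of $\N^t$ is \emph{semilinear} if it is a finite union of translates of finitely generated submonoids. By \cite{GS66}, these are exactly the sets defined by Boolean combinations of finitely many linear inequalities and congruences. So it suffices to show that the non-admissible multiplicity vectors form a semilinear set. We use the following form of the basic theorem on non-commutative rank.

\begin{theorem}[see \cite{FR04,IQS17}]\label{thm:nc}
Let $A,B$ be finite-dimensional complex vector spaces, and let $\cB\subset\Hom(A,B)$ be a linear subspace. Suppose that $\codim B'\le\codim A'$ for all subspaces $A'\subset A$ and $B'\subset B$ with $\cB A'\subset B'$. Then $\cB\otimes\End(\C^k)$ contains a surjective map for some $k\ge1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
\textbf{Step 1: reduction to finitely many types of singular points.}
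A nonzero representation $C$ spanned by one orbit is a quotient of $R$, so there are finitely many up to isomorphism. For each $C$, consider the vectors $u$ whose orbit spans $C$. Divide them into finitely many smooth irreducible locally closed sets $\Sigma$, on each of which the isomorphism class of $U_u^e$ and the number $\dim\{dF_u\mid F\in L(C)\}$ are constant.

Let $Y$ be a representation with multiplicity vector $y\in\N^t$, and put $V=C\oplus Y$. For $u\in\Sigma$, Proposition \ref{prop:nec} and Lemma \ref{lem:rank}(1) give
$$E_u=\{dF_u\mid F\in L(C)\}\oplus Y^*[U_u^e].$$
This space has constant dimension. So $\mathcal K=\{(u,F)\in\Sigma\times L(V)\mid dF_u=0\}$ is a vector bundle over $\Sigma$. Let $D_\Sigma$ be the set of $y$ for which the map
$$\Psi\colon\Aut_G(V)\times\mathcal K\to L(V),\qquad(\alpha,u,F)\mapsto F\circ\alpha,$$
is dominant.

Every nonzero vector of a representation generates a direct summand isomorphic to one of the $C$. Also, smoothness is an open condition. Hence a representation is non-admissible if and only if it is isomorphic to $C\oplus Y$ with $y\in D_\Sigma$, for some $C$ and $\Sigma$. It remains to show that each $D_\Sigma$ is semilinear.

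\medskip
\textbf{Step 2: a rank condition.}
The map $\Psi$ is dominant if and only if its differential is surjective at some point $(1,u,F)$. Put $U=U_u$, and let $h\colon V\to V^*$ be the Hessian of $F$ at $u$. The image of the differential contains the kernel of the evaluation $L(V)\to E_u$.

A tangent vector $(\xi,\tau,F')$ satisfies $dF'_u+h(\tau)=0$, so its image in $E_u$ is $h(\xi u-\tau)$. Here $\xi\in\End_G(V)$ and $\tau\in T_u\Sigma$ are arbitrary. Moreover $\End_G(V)u=V[U]$. Indeed, $x\in V[U]$ means that every linear relation among the $gu$ also holds among the $gx$. So the differential is surjective if and only if
\begin{equation}\label{eq:onto}
h\big((T_u\Sigma+C[U])\oplus Y[U]\big)=E_u.
\end{equation}
For $y\in D_\Sigma$, this holds on a dense open subset of $\mathcal K$. There are only countably many $y$. We can therefore fix one $u\in\Sigma$ such that, for all $y$, we have $y\in D_\Sigma$ if and only if \eqref{eq:onto} holds for some $F$ with $dF_u=0$.

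\medskip
\textbf{Step 3: linear inequalities.}
For $\beta\in(S^{d-2}C^*\otimes Y^*\otimes Y^*)^G$, the map $x\mapsto\beta(u;x,\cdot)$ sends $Y[U]$ into $Y^*[U^e]$, as in Proposition \ref{prop:nec}. Let $\cB(Y)$ be the space of these maps. Write $Y=\bigoplus V_i\otimes M_i$, and put $A_i=V_i[U]$ and $B_j=V_j^*[U^e]$. Then
$$\cB(Y)=\bigoplus_{i,j}\cB_{ij}\otimes\Hom(M_i,M_j^*),$$
where the subspaces $\cB_{ij}\subset\Hom(A_i,B_j)$ do not depend on $Y$. To each system of subspaces $A_i'\subset A_i$, $B_j'\subset B_j$ with $\cB_{ij}A_i'\subset B_j'$, attach the linear form
$$f(y)=\sum_jy_j\codim B_j'-\sum_iy_i\codim A_i'.$$
Only finitely many forms $f$ arise. Every member of $\cB(Y)$ has cokernel of dimension at least $f(y)$. The $Y^*$-component of $h|_{Y[U]}$ belongs to $\cB(Y)$, so \eqref{eq:onto} implies
$$D_\Sigma\subset\Pi:=\{y\in\N^t\mid f(y)\le\dim C\text{ for all }f\}.$$

Suppose now that $f(y)\le0$ for all $f$. We claim that $\cB(Y)$ satisfies the hypothesis of Theorem \ref{thm:nc}. Given $A'$ and $B'$, we may enlarge $A'$ to the $\prod\End(M_i)$-module it generates, and shrink $B'$ to $\cB(Y)A'$. These spaces then have the form $\bigoplus A_i'\otimes M_i$ and $\bigoplus B_j'\otimes M_j^*$. For indices with $M_i=0$, take $A_i'=0$ and $B_i'=B_i$. The required inequality is now one of the $f(y)\le0$. Hence $\cB(Y^{\oplus k})$ contains a surjection for some $k\ge1$.

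\medskip
\textbf{Step 4: conclusion.}
Suppose that $\cB(Y')$ contains a surjection, where $Y'$ has multiplicity vector $y'$. Then a general $\beta$ and its transpose both give surjections. Let $F$ be a form on $C\oplus Y$ satisfying $dF_u=0$ and \eqref{eq:onto}. Consider
$$F(c,x)+\beta(c;x_1,x_2)\quad\text{on }C\oplus Y\oplus Y'\oplus Y'.$$
Its differential vanishes at $u$. Its Hessian at $u$ is the direct sum of $h$ and the off-diagonal block given by $\beta$ and its transpose. So it also satisfies \eqref{eq:onto}, and $D_\Sigma+2y'\subset D_\Sigma$.

By Step 3, the rational cone $\{y\ge0\mid f(y)\le0\text{ for all }f\}$ therefore has finitely many integral generators whose addition preserves $D_\Sigma$. Let $M$ be the monoid they generate. The polyhedron defining $\Pi$ is the sum of a bounded set and this cone, so $\Pi$ is a finite union of translates of $M$. Thus $\C[\Pi]$ is a finitely generated module over the noetherian ring $\C[M]$. Its submodule $\C[D_\Sigma]$ is then finitely generated, and $D_\Sigma$ is a finite union of translates of $M$.
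\end{proof}

\section{Irreducible automorphism groups of cubics}

In this section $d=3$ and $N\ge5$ is prime. We first give the examples in Theorem \ref{thm:prime}, and then show that there are no other groups.

\subsection{Examples}\label{ss:examples}

\mbox{}

(1) The monomial matrices preserving the Fermat form $x_1^3+\dots+x_N^3$ have image $C_3^{N-1}\rtimes S_N$ in $\PGL(N,\C)$.

\medskip

(2) The monomial matrices preserving the Klein form $x_1^2x_2+x_2^2x_3+\dots+x_N^2x_1$ have image $C_{(2^N+1)/3}\rtimes C_N$.

\medskip

(3) Let $q=2N+1\equiv3\bmod8$ be a prime power. The invariant cubic of the Weil representation is due to Adler \cite{Ad92,Ad98}. We recall it in a form that makes its smoothness visible.

The Weil representation $\omega$ of $\SL(2,q)$ acts on the functions on $\F_q$ (see \cite{Ge77}). Its image is generated by a multiple of the Fourier transform and the multiplications by $\psi(bx^2)$, where $\psi$ is a nontrivial Galois-invariant additive character. The element $-1$ acts by $f(x)\mapsto-f(-x)$. The odd functions form an irreducible representation $\omega^-$ of $\PSL(2,q)$ of dimension $N$. The action of $\omega^{\otimes3}$ on the functions on $\F_q^3$ commutes with the orthogonal group of $Q=x^2+y^2+z^2$.

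Let $\delta$ be the spinor norm character of ${\rm SO}(Q)\cong\PGL(2,q)$. The nonzero isotropic vectors form one orbit, with stabilizers of odd order $q$. The stabilizer of any other vector contains a maximal torus, on which $\delta$ is nontrivial. So the $\delta$-eigenspace of $\omega^{\otimes3}$ is spanned by one function $\epsilon$, equal to $\pm1$ on the nonzero isotropic vectors and to $0$ elsewhere. The perfect group $\SL(2,q)$ fixes $\epsilon$. So does $\Aut(\F_q)$, which has odd order and can only change the sign of $\epsilon$.

In particular $\epsilon(-v)=-\epsilon(v)$. If $r$ is the reflection in a vector $v$, then $\delta(-r)=\eta(Q(v))$, so $r$ multiplies $\epsilon$ by $-\eta(Q(v))$. Since $\eta(1)=1$ and $\eta(2)=-1$, the function $\epsilon$ is odd in each variable and symmetric. It therefore defines a ${\rm P\Sigma L}(2,q)$-invariant cubic form on the dual of $\omega^-$, namely
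$$F=\sum_{a,b,c}\epsilon(a,b,c)\,x_ax_bx_c,$$
where $a,b,c$ run over the nonzero squares of $\F_q$. Let $s$ be the square with $s^2=-2$. Then $F\equiv\sum_ax_a^2x_{sa}\bmod2$. The partial derivatives of this reduction are the $x_a^2$. So the reduction is smooth, and hence so is $F$.

\medskip

(4) Let $N\equiv5\bmod8$. The Steinberg representation of $\PSL(2,N)$ is the hyperplane $\sum x_i=0$ in the permutation representation on $\P^1(\F_N)$. For distinct points $i,j,k$, represented by vectors in $\F_N^2$, put
$$\epsilon_{ijk}=\eta\big(\det(i,j)\det(j,k)\det(k,i)\big).$$
This sign is well defined, symmetric and $\PSL(2,N)$-invariant, and $\sum_{k\ne i,j}\epsilon_{ijk}=0$. Consider the invariant forms
$$F_0=\sum_ix_i^3,\qquad F_1=\sum_{\{i,j,k\}}\epsilon_{ijk}x_ix_jx_k.$$
The singular points of $F_0$ on the hyperplane have $x_i=1$ on a set $J$ of $(N+1)/2$ points and $x_i=-1$ elsewhere. The form $F_1$ is unchanged when a constant is added to all coordinates. Its value at such a point is therefore $8\sum_{\{i,j,k\}\subset J}\epsilon_{ijk}$. Since $|J|\equiv3\bmod4$, this sum has an odd number of terms and is nonzero.

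For small $c$, all singular points of $F_0+cF_1$ are close to those of $F_0$, so they lie outside the base locus of the pencil. By Bertini's theorem, $F_0+cF_1$ is smooth for general $c$.

\subsection{Reduction to almost simple groups}

Let $\Gamma$ be as in Theorem \ref{thm:prime}, and let $F$ define the cubic. Since $3\nmid N$, the group $\Gamma$ lifts isomorphically to a group $G\subset\GL(V)$ preserving $F$ \cite[Theorem 3.5]{GLM23}. From now on $G$ denotes this lift, which contains no nontrivial scalars, and $\chi$ is its character.

\begin{lemma}\label{lem:tests}
Let $\lambda$ be a linear character of a subgroup of $G$.
\begin{enumerate}
\item If $V_\lambda\ne0$, then $V_{\lambda^{-2}}\ne0$.
\item If $g\in G$ is a $2$-element, then the average of the Galois conjugates of $\chi(g)$ is non-negative.
\item Suppose that $\lambda^3=1$, that $V_\lambda$ is a line, and that $V$ is the direct sum of the distinct $G$-translates of this line. Then $\Gamma$ is conjugate to a subgroup of group $1$.
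\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities \eqref{E} for $G\times Z$ give (1). They also show that the eigenvalue $1$ of $g$ has multiplicity at least that of $-1$. The difference of these multiplicities is the average in (2), because every other root of unity of $2$-power order has trace $0$.

For (3), let $v$ span $V_\lambda$. Then $dF_v$ is a nonzero element of $(V^*)_{\lambda^{-1}}$, so $3F(v)=dF_v(v)\ne0$. Take the translates of $V_\lambda$ as coordinate lines. Then every $x_i^3$ occurs in $F$, and the monomial group $G$ preserves the sum of these terms.
\end{proof}

\begin{proposition}\label{prop:reduction}
Either $\Gamma$ is conjugate to a subgroup of group $1$ or $2$, or $S\subset G\subset\Aut(S)$ for a non-abelian simple group $S$ acting irreducibly on $V$.
\end{proposition}

\begin{proof}
Let $S$ be a minimal normal subgroup of $G$. Suppose first that $S$ is abelian. It is not scalar and $N$ is prime. So by Clifford's theorem, $V$ is a sum of $N$ lines with distinct characters $\lambda_i$, permuted transitively by $G$.

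By Lemma \ref{lem:tests}(1), we have $\lambda_i^{-2}=\lambda_{\pi(i)}$ for a map $\pi$ commuting with the action of $G$. By transitivity, $\pi$ is a permutation with cycles of equal length. So it is the identity or an $N$-cycle. The only $S$-invariant monomial of the form $x_i^2x_j$ is $x_i^2x_{\pi(i)}$, and it occurs in $F$ by smoothness. The group $G$ preserves the sum of these terms, which becomes the Fermat or the Klein form after reordering and rescaling the coordinates.

If $S$ is non-abelian, Clifford's theorem shows that it is irreducible. A faithful irreducible representation of prime degree is not a nontrivial tensor product, so $S$ is simple. Its centralizer in $G$ consists of scalars and is therefore trivial.
\end{proof}

The following is the prime degree case of \cite[Theorem 1.1]{MZ01}, together with \cite{BBOO01} for alternating groups; see also \cite{DZ98}. The identification of the Weil characters is in \cite{TZ96}.

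\begin{theorem}\label{thm:list}
Let $\chi$ be an irreducible character of prime degree $N\ge5$ of a non-abelian simple group $S$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $S=A_{N+1}$ with $N\ge7$, and $\chi+1$ is the natural permutation character;
\item[(b)] $(S,N)$ is $({\rm Sp}(6,2),7)$, $(M_{11},11)$, $(M_{12},11)$, $(M_{24},23)$, $(Co_2,23)$ or $(Co_3,23)$;
\item[(c)] $S={\rm PSp}(2r,q)$ with $r\ge2$ and $q$ odd, and either $N=(q^r+1)/2$, or $q=3$, $r\ge3$ and $N=(3^r-1)/2$;
\item[(d)] $S={\rm SU}(r,q)$ with $r$ an odd prime not dividing $q+1$, and $N=(q^r+1)/(q+1)$;
\item[(e)] $S=\SL(r,q)$ with $q>2$ and $r$ an odd prime not dividing $q-1$, and $N=(q^r-1)/(q-1)$;
\item[(f)] $S=\PSL(2,q)$ and $N\in\{q,\,q\pm1,\,(q\pm1)/2\}$.
\end{enumerate}
In cases {\rm(c)--(e)}, $\chi$ is a Weil character.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:prime}}

The existence statements were proved in Subsection \ref{ss:examples}. By Proposition \ref{prop:reduction}, it remains to go through Theorem \ref{thm:list}. In cases (a)--(d) we find a $2$-element which violates Lemma \ref{lem:tests}(2).

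\medskip

Case (a). Since $N+1$ is even, $S$ contains a fixed-point-free permutation with cycles of lengths $2$ or $4$. There $\chi=-1$.

\medskip

Case (b). Each of these characters takes a negative integer value at an element of order $2$ or $4$ \cite{ATLAS}.

\medskip

Case (c). The representation is realized on the even or the odd functions on $\F_q^r$. An element $g\in\GL(r,q)$ acts by $f(x)\mapsto\eta(\det g)f(g^{-1}x)$ \cite{Ge77}. If $N=(q^r+1)/2$, then $q^r\equiv1\bmod4$. Multiplication by a generator of the Sylow $2$-subgroup of $\F_{q^r}^*$ then has trace $-1$ on the even functions. If $N=(3^r-1)/2$, then $\Diag(-1,1,\dots,1)$ has trace $-(3^{r-1}-3)/2<0$ on the odd functions.

\medskip

Case (d). There is a nontrivial character $\theta$ of the group $\{a\in\F_{q^2}\mid a^{q+1}=1\}$ such that
$$\chi(g)=\sum_{a^{q+1}=1}\theta(a)\,\frac{1-(-q)^{\dim\ker(g-a)}}{q+1}$$
(see \cite{Ge77,TZ96}). If $q$ is even, $\chi$ is negative on a transvection. If $q$ is odd and $\theta(-1)=1$, it is negative on $\Diag(1,-1,\dots,-1)$.

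Suppose that $\theta(-1)=-1$. The group ${\rm GU}(2,q)$ has a $2$-element $g_0$ of determinant $-1$ with no eigenvalue $\pm1$. If $q\equiv3\bmod4$, take the scalar $\sqrt{-1}$. If $q\equiv1\bmod4$, take $\Diag(a,a^{-q})$ in a hyperbolic basis, where $a$ generates the Sylow $2$-subgroup of $\F_{q^2}^*$. Let $g\in S$ be the orthogonal sum of $(-1)$, $g_0$, and $(r-3)/2$ elements of order $4$ of ${\rm SU}(2,q)$.

In the formula for $\chi(g)$, the term $a=-1$ equals $-1$. In every other nonzero term, $\theta(a)$ has $2$-power order at least $4$. So the Galois average of $\chi(g)$ is $-1$.

\medskip

Case (e). Here $V$ is induced from the stabilizer $P$ of a line in $\F_q^r$, by a nontrivial character $\lambda$ of $P/[P,P]=\F_q^*$. The group $P$ fixes one coordinate line of $V$ and permutes the others transitively. The elements $\Diag(1,b,b^{-1},1,\dots,1)$ lie in $[P,P]$, and they act on one of the other lines by $\lambda(b)$. So the fixed line is the only $P$-stable line in $V$. Lemma \ref{lem:tests}(1) gives $\lambda^3=1$.

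If $q=q_0^2$, then $N=\frac{q_0^r-1}{q_0-1}\cdot\frac{q_0^r+1}{q_0+1}$ is not prime. So $q$ is an odd power of a prime $p$, and $3\mid q-1$ gives $p\equiv1\bmod3$. Field automorphisms thus fix $\lambda$, and hence $\chi$. The inverse transpose sends $\chi$ to $\bar\chi$, which differs from $\chi$ because $\lambda\ne\bar\lambda$. There are no outer diagonal automorphisms.

Therefore $G$ is generated by $S$ and field automorphisms. The latter normalize $P$ and so preserve $V_\lambda$. Lemma \ref{lem:tests}(3) now applies.

\medskip

Case (f). We treat the five degrees in turn, using the character table of $\PSL(2,q)$. Let $T=\{u_x\mid x\in\F_q\}$ be the group of upper unitriangular matrices.

If $N=q-1$, then $q$ is even and $\chi=-1$ on involutions, which is impossible. If $N=(q+1)/2$, the argument of case (c) with $r=1$ gives a contradiction.

If $N=(q-1)/2$, then $q\equiv3\bmod4$. The characters of $T$ in $V$ are $u_x\mapsto\psi(ax)$, where $a$ runs over one square class. By Lemma \ref{lem:tests}(1), $-2$ is a square, so $q\equiv3\bmod8$. Field automorphisms fix each of the two characters of degree $N$, and the outer diagonal automorphism exchanges them. So $\Gamma$ is conjugate to a subgroup of group $3$.

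If $N=q$, then $\chi+1$ is the permutation character of $S$ on $\P^1(\F_N)$. When $N\equiv3\bmod4$, the involution $x\mapsto-1/x$ has no fixed point. So Lemma \ref{lem:tests}(2) forces $N\equiv1\bmod4$. Suppose that $G=\PGL(2,N)$, and let $a$ generate the Sylow $2$-subgroup of $\F_N^*$. The $2$-elements $x\mapsto ax$ and $x\mapsto a/x$ lie outside $S$, and they have $2$ and $0$ fixed points. Each of the two extensions of $\chi|_S$ to $G$ takes the value $-1$ on one of them. Hence $G=S$, which is group $4$.

Finally, let $N=q+1$. Then $q=2^f$ with $f\ge2$ a power of $2$, and $V$ is induced from a nontrivial character $\lambda$ of the Borel subgroup. The fixed space $V^T$ is the sum of two lines $V_\lambda$ and $V_{\lambda^{-1}}$. These are the only lines stable under the Borel subgroup, so $\lambda^3=1$ by Lemma \ref{lem:tests}(1). We have $\Aut(S)=S\rtimes\langle\sigma\rangle$, where the Frobenius automorphism $\sigma$ has order $f$ and inverts $\lambda$. If $\sigma\notin G$, then $G\subset S\rtimes\langle\sigma^2\rangle$, and Lemma \ref{lem:tests}(3) applies.

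Suppose that $\sigma\in G$. It exchanges the two lines of $V^T$, so its eigenvalues there are $\pm b$ for some $b$ of $2$-power order. Apply Lemma \ref{lem:tests}(1) to the $2$-group $T\rtimes\langle\sigma\rangle$. The set $\{b,-b\}$ is stable under $x\mapsto x^{-2}$, so it contains $1$, and $b^2=1$.

Each nontrivial character of $T$ occurs once in $V$. The only one fixed by $\sigma$ is $\psi_0(u_x)=(-1)^{{\rm Tr}\,x}$. If $c$ is the eigenvalue of $\sigma$ on $V_{\psi_0}$, then $\chi(\sigma u_x)=c\,\psi_0(u_x)$. The element $\sigma^2$ permutes the $S$-translates of $V_\lambda$ as it permutes $\P^1(\F_q)$. Let $y_0$ span the translate indexed by $0$, and put $y_x=u_xy_0$. Then $\sigma^2y_x=\gamma y_{x^4}$ for a scalar $\gamma$ independent of $x$. So $\sigma^2$ acts by $\gamma$ on both $\sum y_x\in V^T$ and $\sum\psi_0(u_x)y_x\in V_{\psi_0}$. Hence $c^2=\gamma=b^2=1$, and $\chi(\sigma u_x)=-1$ for some $x$. This contradicts Lemma \ref{lem:tests}(2) and completes the proof. \qed

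\begin{thebibliography}{BBOO01}

\bibitem[Ad92]{Ad92} A. Adler, \emph{Cubic invariants for $SL_2(\F_q)$}, J. Algebra 145 (1992).

\bibitem[Ad98]{Ad98} A. Adler, \emph{Invariants of $SL_2(\F_q)\cdot\Aut(\F_q)$ acting on $\C^n$ for $q=2n\pm1$}, in: The Eightfold Way, MSRI Publ. 35, 1998.

\bibitem[ATLAS]{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of finite groups}, Oxford Univ. Press, 1985.

\bibitem[BBOO01]{BBOO01} A. Balog, C. Bessenrodt, J. B. Olsson, K. Ono, \emph{Prime power degree representations of the symmetric and alternating groups}, J. London Math. Soc. 64 (2001).

\bibitem[DZ98]{DZ98} J. D. Dixon, A. E. Zalesskii, \emph{Finite primitive linear groups of prime degree}, J. London Math. Soc. 57 (1998); corrigendum, 77 (2008).

\bibitem[Do12]{Do12} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

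\bibitem[Ed65]{Ed65} J. Edmonds, \emph{Lehman's switching game and a theorem of Tutte and Nash-Williams}, J. Res. Nat. Bur. Standards 69B (1965).

\bibitem[EL25]{EL25} L. Esser, J. Li, \emph{Hypersurfaces with large automorphism groups}, Trans. Amer. Math. Soc. (2025).

\bibitem[FR04]{FR04} M. Fortin, C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004).

\bibitem[FWZ26]{FWZ26} J. Fu, S. Wang, Z. Zheng, \emph{Classification of automorphism groups of smooth cubic threefolds and fourfolds}, arXiv:2609.20403.

\bibitem[Ge77]{Ge77} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977).

\bibitem[GS66]{GS66} S. Ginsburg, E. H. Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. 16 (1966).

\bibitem[GL13]{GL13} V. Gonz\'alez-Aguilera, A. Liendo, \emph{On the order of an automorphism of a smooth hypersurface}, Israel J. Math. 197 (2013).

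\bibitem[GLM23]{GLM23} V. Gonz\'alez-Aguilera, A. Liendo, P. Montero, \emph{On the liftability of the automorphism group of smooth hypersurfaces of the projective space}, Israel J. Math. 255 (2023).

\bibitem[HLX02]{HLX02} X. Hou, K. H. Leung, Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory 97 (2002).

\bibitem[IF00]{IF00} A. R. Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.

\bibitem[IQS17]{IQS17} G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017).

\bibitem[KS92]{KS92} M. Kreuzer, H. Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. 150 (1992).

\bibitem[LZ22]{LZ22} R. Laza, Z. Zheng, \emph{Automorphisms and periods of cubic fourfolds}, Math. Z. 300 (2022).

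\bibitem[MZ01]{MZ01} G. Malle, A. E. Zalesskii, \emph{Prime power degree representations of quasi-simple groups}, Arch. Math. 77 (2001).

\bibitem[MM63]{MM63} H. Matsumura, P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. 3 (1963/64).

\bibitem[MiZ15]{MiZ15} D. Mirandola, G. Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015); arXiv:1501.06419.

\bibitem[OY19]{OY19} K. Oguiso, X. Yu, \emph{Automorphism groups of smooth quintic threefolds}, Asian J. Math. 23 (2019).

\bibitem[TZ96]{TZ96} P. H. Tiep, A. E. Zalesskii, \emph{Minimal characters of the finite classical groups}, Comm. Algebra 24 (1996).

\bibitem[WY20]{WY20} L. Wei, X. Yu, \emph{Automorphism groups of smooth cubic threefolds}, J. Math. Soc. Japan 72 (2020).

\bibitem[YYZ24]{YYZ24} S. Yang, X. Yu, Z. Zhu, \emph{Automorphism groups of cubic fivefolds and fourfolds}, J. London Math. Soc. 110 (2024); arXiv:2308.07186.

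\bibitem[YYZ25]{YYZ25} S. Yang, X. Yu, Z. Zhu, \emph{On automorphism groups of smooth hypersurfaces}, arXiv:2405.09505.

\bibitem[Zh22]{Zh22} Z. Zheng, \emph{On abelian automorphism groups of hypersurfaces}, Israel J. Math. 247 (2022).

\bibitem[Zhu26]{Zhu26} Z. Zhu, \emph{Automorphism groups of smooth quartic threefolds}, arXiv:2610.39627.

\end{thebibliography}

\end{document}
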